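\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cpar}{\mathbb{C}_{\rm par}}
\newcommand{\Cf}{C^*_{\rm par}}
\newcommand{\Cr}{C^*_{\rm par,r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title[Twisted partial group $C^*$-algebras]{Twisted partial group $C^*$-algebras and the isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

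\begin{abstract}
Given a group $G$ and a unitary factor set $\sigma$ of a partial projective representation of $G$, we ask whether the full or the reduced $C^*$-completion of the twisted partial group algebra $\Cpar^{\sigma}G$ determines $G$. We prove that every finitely generated, torsion-free, residually finite group with one end is determined among all groups by its partial group $C^*$-algebra. Among torsion-free groups it is determined by the Morita class of this algebra, even if both sides are twisted by arbitrary factor sets whose prohibitions are finitely determined. The equivalence is not assumed to respect the canonical commutative subalgebra, the grading or any trace. The isomorphism of groups is constructed from the ranks of projections in the representations attached to the spectral partial action. As an application we show that the $C^*$-algebra of the lamplighter group $\Z_2\wr G$ determines $G$ among torsion-free groups whenever $G$ is, in addition, amenable.
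\end{abstract}

\maketitle

\section{Introduction}

The partial representations of a group $G$ on Hilbert spaces are governed by the partial group $C^*$-algebra $\Cf(G)$, introduced by R.~Exel in \cite{Exel} and further studied in \cite{ELQ}. Exel observed that it distinguishes the two groups of order four, which the usual group $C^*$-algebra does not. This gave rise to the isomorphism problem: does the partial group algebra determine the group? For finite groups the answer is positive within the abelian class and negative in general, with a counterexample of order $605$ \cite{DEP}; see the survey \cite{D} for later work. The projective version $\Cpar^\sigma G$ was defined by M.~Dokuchaev and E.~Jerez in \cite{DJ1}. In \cite{DJ} they identified it with a crossed product of the algebra of locally constant functions on a space $\Omega_\sigma\subseteq 2^G$, which is described by forbidden finite sets, the $\sigma$-prohibitions.

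Our purpose is to use this description to solve the isomorphism problem for a large class of infinite groups, at the level of $C^*$-algebras and in the presence of twists. We say that $\sigma$ has \emph{finite type} if the absence of prohibitions can be tested on subsets of bounded diameter. This includes all global $2$-cocycles and their products with the diagonal and lateral factor sets of \cite{DJ} generated by finite sets. Write $\Cf(G,\sigma)$ and $\Cr(G,\sigma)$ for the full and the reduced completions of $\Cpar^\sigma G$. Our main result, Theorem~\ref{t:main}, says the following.

\begin{quote}\itshape
Let $G$ be a finitely generated, torsion-free, residually finite group with one end, let $H$ be a torsion-free group, and let $\sigma,\sigma'$ be factor sets of finite type. If the full, or the reduced, twisted partial group $C^*$-algebras of $(G,\sigma)$ and $(H,\sigma')$ are Morita equivalent, then $G\cong H$. If the algebras are isomorphic and $\sigma'$ is a global $2$-cocycle, no hypothesis on $H$ is needed.
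\end{quote}

By the theorems of Mal'cev and Stallings, this applies to every finitely generated torsion-free linear group which is neither cyclic nor a non-trivial free product. Examples are the non-cyclic torsion-free polycyclic groups, the fundamental groups of closed aspherical surfaces, and the torsion-free subgroups of finite index in ${\rm SL}_n(\Z)$, $n\geq 3$.

For comparison, recovering a group from $C^*_r(G)$ is possible for finitely generated torsion-free nilpotent groups of class two \cite{ER} and for free nilpotent groups \cite{Om}, but not for all torsion-free groups \cite{CHS}. The results closest to ours concern Bernoulli actions. A.~Ioana \cite{Io} recovers an icc group with property (T) from the von Neumann algebra of such an action. This is impossible for infinite amenable groups, which all give the same von Neumann algebra. In the topological setting, X.~Li \cite{Li1} relates the isomorphisms of crossed products which preserve the commutative subalgebra to continuous orbit equivalence. Continuous cocycles of full shifts over one-ended groups were shown to be rigid by N.-P.~Chung and Y.~Jiang \cite{CJ} and by D.~B.~Cohen \cite{Co}. From these works we take the idea of comparing distant places by going around a finite obstacle. However, an abstract equivalence of $C^*$-algebras comes with neither a homeomorphism nor a cocycle, and most of our work consists in finding a substitute.

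In Section~\ref{s:basics} we recall the necessary background and reduce the problem to the reduced algebras. In Section~\ref{s:ranks} we prove that the rank of any projection, in the representation attached to a finite subset of $G$, is obtained by counting local patterns. This is a numerical counterpart of the $K$-theory formula of \cite{Li2}, but it requires no form of the Baum--Connes conjecture. For $G=\Z$, pattern counts of this kind underlie the ordered cohomology of \cite{BH}.

In Section~\ref{s:morita} we deduce that a Morita equivalence matches the finite subsets of $G$ with those of $H$, and likewise the periodic ones. Section~\ref{s:corners} shows that it takes a \emph{corner}, made of two rays with directions $w,u\in G$, to a corner in $H$ with some directions $t,v$. The desired isomorphism will send $u$ to $v$. To see that this rule is multiplicative, in Section~\ref{s:backgrounds} we surround the corner by a coset $x$ of a sparse subgroup of finite index. On the side of $H$ there appears a periodic set $\psi(x)$, which can be read at the far end of either ray. Since $H$ turns out to have one end, the two readings agree, and this gives $\psi(ux)=v\psi(x)$. The main theorem follows in Section~\ref{s:iso}, and in Section~\ref{s:lamp} it is applied to lamplighter groups.

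In this work groups are countable and carry a proper left invariant metric, with balls $B_r$ around $1$. For a group known to be finitely generated we use a word metric. By a factor set we mean a factor set of a complex partial projective representation whose non-zero values have modulus one. Translates are left translates.

\section{Basics on twisted partial group algebras and their completions}\label{s:basics}

Let $\sigma$ be a factor set of $G$. The algebra $\Cpar^\sigma G$ has generators $[g]$, $g\in G$, and relations $[1]=1$,
\[
[g^{-1}][g][h]=\sigma(g,h)[g^{-1}][gh],\qquad [g][h][h^{-1}]=\sigma(g,h)[gh][h^{-1}],
\]
together with $[g^{-1}][gh]=[gh][h^{-1}]=0$ when $\sigma(g,h)=0$. The \textbf{prohibitions} are the sets $\{h,hg,hgs\}$ with $\sigma(g,s)=0$ and the sets $\{h,hg,hgs,hgst\}$ with $\sigma(g,s)\sigma(gs,t)\neq\sigma(g,st)\sigma(s,t)$. We call a subset of $G$ \textbf{admissible} if it contains no prohibition. This property passes to subsets, translates and limits in $2^G$. The admissible sets containing $1$ form a compact space $\Omega=\Omega_\sigma$, in which the finite sets are dense.

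By \cite{DJ1,DJ}, the algebra $\mathscr L(\Omega)$ of locally constant functions is a subalgebra of $\Cpar^\sigma G$, and every element of $\Cpar^\sigma G$ is uniquely a finite sum $\sum_g f_g[g]$ with $f_g\in\mathscr L(\Omega)e_g$. Here $e_g$ is the characteristic function of $\{\xi: g\in\xi\}$, and $[g][g^{-1}]=\sigma(g,g^{-1})e_g$. For a finite set $V\subseteq G$ we put $e_V=\prod_{g\in V}e_g$.

\begin{definition}
The factor set $\sigma$ has \textbf{finite type} if there is $r$ such that a set is admissible whenever all its subsets of diameter at most $r$ are admissible.
\end{definition}

In that case a union of admissible sets which are far enough from each other is admissible. The examples named in the Introduction have finite type by the description of their prohibitions in \cite[Section 9]{DJ}.

Let $\xi$ be admissible and $b\in\xi$. The \textbf{view} of $\xi$ at $b$ is $b^{-1}\xi\in\Omega$, and the \textbf{$r$-pattern} at $b$ is $b^{-1}\xi\cap B_r$. An \textbf{$r$-cylinder} consists of the elements of $\Omega$ with a given intersection with $B_r$. For a clopen $U\subseteq\Omega$ write
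\[
n_U(\xi)=|\{b\in\xi: b^{-1}\xi\in U\}|.
\]
Two points have the same view exactly when they lie in one orbit of the stabilizer of $\xi$. A non-empty admissible set $\lambda$ is \textbf{periodic} if its set $O(\lambda)$ of views is finite. In particular, finite sets and subgroups are periodic when they are admissible.

Fix $o\in\xi$. For $a,b\in\xi$ let $m_{a,b}$ be the $(a,b)$ matrix unit of $\ell^2(\xi)$ multiplied by $\sigma(o^{-1}a,a^{-1}b)$. Admissibility gives $m_{a,b}m_{b,c}=\sigma(a^{-1}b,b^{-1}c)m_{a,c}$, and therefore
\[
\pi_\xi([g])=\sum_{a,\,ag\in\xi}m_{a,ag}
\]
defines a representation. It satisfies $\pi_\xi(f)\delta_b=f(b^{-1}\xi)\delta_b$ for $f\in\mathscr L(\Omega)$. Any two systems of unimodular multiples of the matrix units with this multiplication rule are conjugate by a diagonal unitary. Thus the class of $\pi_\xi$ does not change if we change $o$ or translate $\xi$, and the same $m_{a,b}$ may be used for all subsets of $\xi$. When comparing these representations we extend them by zero to $\ell^2(G)$.

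The sum of all $\pi_\xi$ is faithful, and it induces the involution $[g]^*=\overline{\sigma(g,g^{-1})}[g^{-1}]$. Its closure is the reduced algebra $\Cr(G,\sigma)$. The full algebra $\Cf(G,\sigma)$ is the enveloping $C^*$-algebra of $\Cpar^\sigma G$; for $\sigma=1$ it is Exel's algebra. The map $\varepsilon(\sum f_g[g])=f_1$ extends to both completions, with values in $C(\Omega)$, and $\langle\pi_\xi(x)\delta_b,\delta_b\rangle=\varepsilon(x)(b^{-1}\xi)$.

The \textbf{support} of a representation is the support in $\Omega$ of its restriction to $C(\Omega)$. It contains all views of its elements. Eigenvectors will always be eigenvectors for $C(\Omega)$. The eigenvalues of $\pi_\xi$ are the views of $\xi$, so $\pi_\xi$ determines $\xi$ up to translation. If the stabilizer of $\xi$ is trivial, the eigenvalues are simple and $\pi_\xi$ is irreducible. We write $\pi\prec\rho$ if $\ker\rho\subseteq\ker\pi$; this implies the inclusion of the supports.

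The next fact is a form of a known property of isotropy fibers of partial actions (cf.\ \cite{CN}).

\begin{lemma}\label{l:fiber}
Let $\pi$ be a representation of $\Cf(G,\sigma)$ generated by an eigenvector with eigenvalue $\eta$, and let $L$ be the stabilizer of $\eta$. If $\pi$ factors through $\Cr(G,\sigma)$, or if $L$ is finite, then $\pi\prec\pi_\eta$. If $L=\{1\}$, then $\pi\cong\pi_\eta$.
\end{lemma}

\begin{proof}
Note that $L\subseteq\eta$. For $x=\sum f_g[g]$ put $x_L=\sum_{g\in L}f_g(\eta)[g]$. Then
\begin{equation}\label{e:cut}
1_Vx1_V=1_Vx_L1_V
\end{equation}
for all small clopen neighborhoods $V$ of $\eta$. Hence the state $\omega$ of the eigenvector satisfies $\omega(x)=\omega(x_L)$, which proves the last assertion.

The operator $\pi_L(x_L)$ is a compression of $\pi_\eta(x)$. Every $\pi_\xi(x_L)$ splits over the sets $\xi\cap bL$ into operators equivalent to compressions of $\pi_L(x_L)$. So in the reduced case $|\omega(x)|\leq\|\pi_\eta(x)\|$. For finite $L$ the same inequality holds, because $\omega(x)=\omega(e_Lx_L)$ and $\pi_L$ is faithful on the finite-dimensional $C^*$-algebra spanned by the $e_L[g]$, $g\in L$. Thus $\omega$ vanishes on $\ker\pi_\eta$.
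\end{proof}

The homotopy in the following proof is in the spirit of \cite{CEKN}.

\begin{proposition}\label{p:full}
The kernel $J$ of $\Cf(G,\sigma)\to\Cr(G,\sigma)$ is the largest closed ideal whose matrix algebras contain no non-zero projection. Consequently, an isomorphism or a Morita equivalence of the full algebras induces one of the reduced algebras.
\end{proposition}

\begin{proof}
Let $v,v^\perp$ be an orthonormal basis of $\mathbb C^2$, and let $U_g$ be the shift on $\bigotimes_{g\in G}(\mathbb C^2,v)$. This space has a basis $\delta_F$, where the finite set $F$ records the factors equal to $v^\perp$. Let $P_t$ project the factor indexed by $1$ onto $\sin(t)v+\cos(t)v^\perp$. It commutes with its shifts, so $g\mapsto P_tU_gP_t$ is a partial representation. If $\pi$ is a faithful representation of $\Cf(G,\sigma)$ on $\mathcal H$, then
\[
\rho_t([g])=\pi([g])\otimes P_tU_gP_t
\]
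is a pointwise norm continuous path of (non-unital) representations, and $\rho_{\pi/2}$ contains $\pi$. On $\mathcal H\otimes\delta_F$ we have $\rho_0(e_g)=0$ for $g\notin F$. So $\rho_0$ is spanned by eigenvectors whose eigenvalues are finite sets, and $\rho_0(J)=0$ by Lemma~\ref{l:fiber}. By continuity, a projection in $M_k(J)$ is killed by all $\rho_t$, and hence is zero.

Now let $I\not\subseteq J$ be a closed ideal. Take a positive $x\in I$ and a finite $\eta\in\Omega$ with $\varepsilon(x)(\eta)>0$. Let $L$ be the stabilizer of $\eta$ and $V$ an $L$-invariant clopen neighborhood of $\eta$. Then $\|1_Vx1_V\|\geq\varepsilon(x)(\eta)$. By \eqref{e:cut}, the distance from $1_Vx1_V$ to the finite-dimensional $C^*$-algebra spanned by the $1_V[g]$, $g\in L$, tends to zero as $V$ shrinks. For small $V$ the quotient map by $I$ is therefore not isometric on this algebra, and $I$ contains a non-zero projection.
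\end{proof}

From now on we work with the reduced algebras.

\section{Some remarks on ranks of projections}\label{s:ranks}

\textbf{In what follows} $G$ is torsion-free and $A=\Cr(G,\sigma)$. For a projection $p\in M_k(A)$ put $N_p(\xi)=\rank\pi_\xi(p)$, which may be infinite. If $\xi_j\to\xi$, then $\pi_{\xi_j}\to\pi_\xi$ strongly, for a common base point. Hence
\begin{equation}\label{e:lsc}
\pi_\xi\prec\bigoplus_j\pi_{\xi_j}\qquad\text{and}\qquad N_p(\xi)\leq\liminf_j N_p(\xi_j).
\end{equation}

We extend $\varepsilon$ to matrices by summing over the diagonal. A periodic set $\lambda$ gives a trace
\[
\tau_\lambda(x)=\sum_{\zeta\in O(\lambda)}\varepsilon(x)(\zeta),
\]
which is faithful on $\pi_\lambda(A)$. For $f\in\mathscr L(\Omega)$ define $\Delta f\in\mathscr L(\Omega)$ by
\[
\Delta f(\xi)=f(\xi)+\sum_{b\in\xi\setminus\{1\}}\bigl(f(b^{-1}\xi)-f(b^{-1}(\xi\setminus\{1\}))\bigr).
\]
We need a version of Russo's formula \cite{Ru}.

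\begin{lemma}\label{l:russo}
For every periodic $\lambda$ there is a finite measure $\mu$ on $\Omega$ such that $\tau_\lambda(f)=\int\Delta f\,d\mu$ for all $f\in\mathscr L(\Omega)$.
\end{lemma}

\begin{proof}
Let $\mu_{\zeta,t}$ be the law of the random subset of $\zeta$ which keeps $1$ and keeps each other point independently with probability $t$. Put $\mu=\sum_{\zeta\in O(\lambda)}\int_0^1\mu_{\zeta,t}\,dt$. For a finite set $V\ni1$ we have
\[
\mu(e_V)=\frac{\tau_\lambda(e_V)}{|V|},\qquad \Delta e_V=\sum_{c\in V}e_{c^{-1}V},\qquad \tau_\lambda(e_{c^{-1}V})=\tau_\lambda(e_V)\quad(c\in V).
\]
The functions $e_V$ span $\mathscr L(\Omega)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{p:rank}
For every projection $p\in M_k(A)$ there are a number $R(p)$ and a locally constant function $\varphi_p:\Omega\to\Z$ such that:
\begin{enumerate}[(i)]
\item $N_p(\xi)=\sum_j N_p(\xi_j)$ if the admissible set $\xi$ is a union of sets $\xi_j$ at mutual distances greater than $R(p)$;
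\item $N_p(\xi)=\sum_{b\in\xi}\varphi_p(b^{-1}\xi)$ for all finite admissible $\xi$;
\item $N_p(\xi)=N_p(\xi\setminus\{b\})+\Delta\varphi_p(b^{-1}\xi)$ for all admissible $\xi$ and $b\in\xi$;
\item $\tau_\lambda(p)=\tau_\lambda(\varphi_p)\in\Z$ for all periodic $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a self-adjoint $x\in M_k(\Cpar^\sigma G)$ with $\|x-p\|<1/4$. Let $\chi$ be equal to $0$ and $1$ on the closed discs of radius $1/3$ around $0$ and $1$, respectively. The projection $\chi(x)$ is unitarily equivalent to $p$, so we may assume $p=\chi(x)$. If the $\xi_j$ are far enough apart, then $\pi_\xi(x)=\bigoplus\pi_{\xi_j}(x)$. This proves (i).

For $\xi\in\Omega$ put $X=\pi_\xi(x)$ and $Y=\pi_{\xi\setminus\{1\}}(x)$. The rank of $X-Y$ is bounded independently of $\xi$. If $q$ is $\chi$ or a polynomial, then, integrating over the two circles,
\[
q(X)-q(Y)=\frac1{2\pi i}\oint q(z)(z-X)^{-1}(X-Y)(z-Y)^{-1}\,dz.
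\]
So $\chi(X)-\chi(Y)$ is of trace class. Its trace $D(\xi)$ is an integer, as holds for any trace class difference of projections \cite{ASS}. By Runge's theorem there are polynomials $q_j$ with $q_j(0)=0$ converging to $\chi$ uniformly on the discs. The functions
\[
\Delta\varepsilon(q_j(x)):\ \xi\mapsto\Tr\bigl(q_j(X)-q_j(Y)\bigr)
\]
then converge uniformly to $D$. Hence $D$ is locally constant, and Lemma~\ref{l:russo} gives $\tau_\lambda(p)=\int D\,d\mu$.

For finite admissible $V$ put $c(V)=\sum_{W\subseteq V}(-1)^{|V\setminus W|}N_p(W)$, so that $N_p(\xi)=\sum_{V\subseteq\xi}c(V)$ for finite $\xi$. If $a\in V$, then
\[
c(V)=\sum_{a\in W\subseteq V}(-1)^{|V\setminus W|}D(a^{-1}W).
\]
When $V$ has a point far from $a$, the terms cancel in pairs. Thus $c$ is supported on finitely many translation classes, with representatives $V_j\ni1$. The $V_j$ have trivial stabilizers, so $\varphi_p=\sum c(V_j)e_{V_j}$ satisfies (ii). It follows that $D=\Delta\varphi_p$ on the finite sets, and hence on $\Omega$. This gives (iii) and, by Lemma~\ref{l:russo}, also (iv).
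\end{proof}

\begin{corollary}\label{c:torsion}
If $A\cong\Cr(H,\sigma')$ and $\sigma'$ is a global $2$-cocycle, then $H$ is torsion-free.
\end{corollary}

\begin{proof}
Identify the two algebras, and let $C\leq H$ be finite cyclic. The algebra $\pi_C(A)$ is commutative, so $A$ has a character $\chi$ whose support in $\Omega_{\sigma'}$ is $\{C\}$. Its support in $\Omega$ is one point $K$. All views of $K$ equal $K$, so $K$ is a subgroup, and $\chi\prec\pi_K$ by Lemma~\ref{l:fiber}. By Proposition~\ref{p:rank}(iv), $\pi_K$ sends each projection of $A$ to $0$ or $1$. Its support in $\Omega_{\sigma'}$ is therefore one point, necessarily $C$, and $\pi_K\prec\pi_C$. Then $\pi_K(A)$ is finite-dimensional, so $K$ is finite and $K=\{1\}$. We conclude that $\{C\}$ is the support in $\Omega_{\sigma'}$ of a representation which does not depend on $C$. Hence $H$ has only one finite cyclic subgroup.
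\end{proof}

\section{Morita equivalence and the spectral partial action}\label{s:morita}

\textbf{In Sections~\ref{s:morita}--\ref{s:backgrounds}} both $G$ and $H$ are torsion-free, $\sigma$ and $\sigma'$ have finite type, and $A$ is Morita equivalent to $A'=\Cr(H,\sigma')$. Write $\Omega'=\Omega_{\sigma'}$.

Each of the two unital algebras is a full corner of a matrix algebra over the other. We obtain an equivalence $\Phi$ from the representations of $A$ to those of $A'$. It preserves direct sums, irreducibility, finite dimensionality and the relation $\prec$. A clopen set $U\subseteq\Omega'$ gives a projection $p_U\in M_k(A)$, and we abbreviate
\[
N_U(\xi)=N_{p_U}(\xi)=\rank\,(\Phi\pi_\xi)(1_U),\qquad \varphi_U=\varphi_{p_U}.
\]
The same notation, with $\Phi^{-1}$, is used for clopen subsets of $\Omega$ and subsets of $H$.

\begin{definition}
Non-empty admissible sets $\xi\subseteq G$ and $\eta\subseteq H$ with trivial stabilizers are \textbf{partners} if $\Phi\pi_\xi\cong\pi_\eta$.
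\end{definition}

A partner is unique up to translation, it is finite exactly when $\xi$ is, and $n_U(\eta)=N_U(\xi)$.

For a periodic $\lambda\subseteq G$, the map $U\mapsto\tau_\lambda(p_U)$ is an invariant measure on $\Omega'$ with the same support as $\Phi\pi_\lambda$. By Proposition~\ref{p:rank}(iv) it is integer-valued. So it is a finite sum of counting measures of sets $O(\eta)$, with $\eta$ periodic.

\begin{lemma}\label{l:finite}
Every non-empty finite admissible set has a partner.
\end{lemma}

\begin{proof}
For finite $\xi$, the representation $\Phi\pi_\xi$ is irreducible and finite-dimensional. It has an eigenvalue $\eta$, which is periodic, and $\Phi\pi_\xi\prec\pi_\eta$ by Lemma~\ref{l:fiber}. The support of $\Phi^{-1}\pi_\eta$ is finite and contains $O(\xi)$. So the views of $\xi$ are eigenvalues of $\Phi^{-1}\pi_\eta$, which then contains $\pi_\xi$ by Lemma~\ref{l:fiber}. Thus $\pi_\eta$ contains $\Phi\pi_\xi$.

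Let $L$ be the stabilizer of $\eta$. The $\eta$-eigenspace of $\Phi\pi_\xi$ is a non-zero finite-dimensional invariant subspace of the projective regular representation on $\ell^2(L)$. The coefficients of the latter vanish at infinity, so $L$ is finite. Therefore $L=\{1\}$ and $\Phi\pi_\xi\cong\pi_\eta$.
\end{proof}

\begin{proposition}\label{p:periodic}
The partner relation on finite sets extends to a bijection $\lambda\mapsto\lambda'$ between the translation classes of periodic sets in $G$ and in $H$, such that
\begin{equation}\label{e:periodic}
\tau_\lambda(\varphi_U)=|U\cap O(\lambda')|.
\end{equation}
If $\pi$ is supported in a finite union $\bigcup O(\lambda_i)$, then $\Phi\pi$ is supported in $\bigcup O(\lambda_i')$. The same holds for $\Phi^{-1}$ and the inverse bijection.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the group of the functions $\xi\mapsto\sum_{b\in\xi}\varphi(b^{-1}\xi)$ on the finite admissible sets, where $\varphi:\Omega\to\Z$ is locally constant. Define $\mathcal N'$ similarly. By Lemma~\ref{l:finite} and Proposition~\ref{p:rank}(ii), applied in both directions, the partner relation induces an isomorphism $\mathcal N'\to\mathcal N$ with $n_U\mapsto N_U$.

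An element of $\mathcal N$ determines $\Delta\varphi$, and hence $\tau_\lambda(\varphi)$ by Lemma~\ref{l:russo}. So the $\tau_\lambda$ are homomorphisms $\mathcal N\to\Z$. They form the basis of a free commutative monoid, since distinct sets $O(\lambda)$ are disjoint. By the remark before Lemma~\ref{l:finite}, the isomorphism and its inverse carry these monoids into each other. They therefore match the bases, which is \eqref{e:periodic}. For finite $\lambda$, $\tau_\lambda$ is the evaluation at $\lambda$, so $\lambda'$ is its partner.

Finally, a representation $\pi$ as in the statement is spanned by eigenvectors. Hence $\pi\prec\bigoplus\pi_{\lambda_i}$ by Lemma~\ref{l:fiber}, while $\Phi\pi_{\lambda_i}$ has support $O(\lambda_i')$.
\end{proof}

\begin{lemma}\label{l:limit}
Suppose that $\xi_j\to\xi$ and that $\xi_j$ has a partner $\eta_j$.
\begin{enumerate}[(i)]
\item If $\eta$ is in the support of $\Phi\pi_\xi$, then every neighborhood of $\eta$ contains a view of $\eta_j$ for all large $j$.
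\item If $N_U(\xi)>0$ and $\sup_jN_U(\xi_j)<\infty$ for some clopen $U\subseteq\Omega'$, then $\xi$ has a partner.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{e:lsc}. In (ii), the sum $N_U(\xi)=\sum_{b\in\xi}\varepsilon(p_U)(b^{-1}\xi)$ is positive and finite. So the stabilizer of $\xi$ is finite, hence trivial, and $\Phi\pi_\xi$ is irreducible. Since $1_U$ has finite non-zero rank in $\Phi\pi_\xi$, there is an eigenvalue $\eta\in U$. By (i), $1\leq n_U(\eta)\leq\sup_j n_U(\eta_j)<\infty$. Thus $\eta$ also has trivial stabilizer, and $\Phi\pi_\xi\cong\pi_\eta$ by Lemma~\ref{l:fiber}.
\end{proof}

\section{Lines, rays and corners}\label{s:corners}

A \textbf{line} is a periodic set $\lambda$ with infinite cyclic stabilizer. Choose a generator $u$ of the stabilizer and a set $T$ of representatives of its finitely many orbits in $\lambda$. Write $\lambda[m,n]=\bigcup_{m\leq j\leq n}u^jT$, and similarly for infinite intervals. We call $\lambda[0,\infty)$ a \textbf{ray} with \textbf{direction} $u$ and \textbf{type} $O(\lambda)$. Its \textbf{opposite} is the ray $\lambda(-\infty,0]$, with direction $u^{-1}$.

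Since lines have finitely many views, two lines which agree on arbitrarily large balls around common points are equal. So a ray, given up to a finite set, determines its line. Only the powers of $u$ preserve $\lambda$, and thus opposite rays are not translates of each other, even up to finite sets.

Two infinite sets \textbf{diverge} if, for each $r$, only finitely many pairs of points, one from each, are within distance $r$. If rays with directions $u_1,u_2$ do not diverge, then $u_1^ic=u_2^j$ for a fixed $c$ and infinitely many pairs $i,j\geq0$. Then $u_1$ and $u_2$ have a common positive power. Consequently,
\begin{equation}\label{e:diverge}
\text{any ray diverges from at least one of two opposite rays.}
\end{equation}

\begin{definition}
A \textbf{star} is an admissible set which differs by a finite set from a non-empty finite union of pairwise divergent rays. A \textbf{corner} is a star with exactly two rays, whose types are different.
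\end{definition}

A line is a star with two opposite rays. For a star $\xi$ with rays $\lambda_i[0,\infty)$ and a tuple $\n=(n_i)$, let $\xi_\n$ be the finite set obtained by deleting all $\lambda_i[n_i+1,\infty)$. We say that $\n$ is large if all $n_i$ are large. Increasing a large $n_i$ by one adds one period of $\lambda_i$ to the sum in Proposition~\ref{p:rank}(ii). So by \eqref{e:periodic}, for each clopen $U\subseteq\Omega'$ and all large $\n$,
\begin{equation}\label{e:affine}
N_U(\xi_\n)={\rm const}+\sum_i n_i\,|U\cap O(\lambda_i')|.
\end{equation}

\begin{lemma}\label{l:line}
If $\lambda$ is a line, then so is $\lambda'$.
\end{lemma}

\begin{proof}
We may assume $1\in\lambda'$. The periodic set $\lambda'$ is infinite, so its stabilizer $L$ contains some $s\neq1$. Let $V$ be a clopen neighborhood of $\lambda'$ containing no other view of $\lambda'$. The clopen set $\{\zeta\in V: s^{-1}\zeta\notin V\}$ misses $O(\lambda')$. Let $\eta_n$ be the partner of $\lambda[0,n]$. By \eqref{e:affine}, the points of $\eta_n$ with view in $V$ lie in a bounded number of cosets $a\langle s\rangle$. Again by \eqref{e:affine}, $\lambda'$ is a limit of views of the $\eta_n$. Hence $\langle s\rangle$ has finite index in $L$, and a torsion-free virtually cyclic group is cyclic.
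\end{proof}

Let $\xi$ be a ray, a line or a corner. For each of its one or two types choose $\lambda_i'=\langle s_i\rangle T_i'$ containing $1$, with stabilizer $\langle s_i\rangle$ and $T_i'$ finite. Take $r_0$ so large that $B_{r_0}$ contains $s_i^{\pm1}$ and $T_i'$, and separates all the views of the $\lambda_i'$. For an admissible set $\eta\subseteq H$ we use the following terms.
\begin{itemize}
\item An \textbf{$i$-anchor} is a point with $r_0$-pattern $\lambda_i'\cap B_{r_0}$. An $i$-anchor $a$ \textbf{covers} the points of $aT_i'\subseteq\eta$.
\item A \textbf{run} is a maximal progression $\ldots,a,as_i,as_i^2,\ldots$ of $i$-anchors.
\item A point is \textbf{singular} if it is an endpoint of a run or is not covered by any anchor.
\end{itemize}
Singularity depends only on the $2r_0$-pattern. The views at singular points form a clopen set $\Sigma\subseteq\Omega'$ which misses the sets $O(\lambda_i')$.

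\begin{lemma}\label{l:star}
A ray or a corner $\xi$ has a partner $\eta$, which is a star with types among the $O(\lambda_i')$. If $r_0$ is large enough, then a prescribed point of $\eta$ is singular, no run of $\eta$ is infinite in both directions, and the infinite runs correspond bijectively to the rays.
\end{lemma}

\begin{proof}
Since $\xi$ is not periodic, Proposition~\ref{p:periodic} shows that $\Phi\pi_\xi$ is not supported in $O=\bigcup O(\lambda_i')$. So $N_U(\xi)>0$ for some clopen $U$ missing $O$. By \eqref{e:affine} and Lemma~\ref{l:limit}, a partner $\eta$ exists. Moreover, by \eqref{e:lsc} each neighborhood of $O$ contains the views at all but finitely many points of $\eta$.

The partners of the $\xi_\n$ have boundedly many singular points, and hence boundedly many runs. By Lemma~\ref{l:limit}(i), the $i$-anchors of $\eta$ lie in finitely many cosets $a\langle s_i\rangle$. As $\eta$ has finitely many singular points, it has finitely many runs. So, up to a finite set, $\eta$ is a finite union of rays, one for each infinite end of a run. The views at the $i$-anchors going to infinity tend to $\lambda_i'$. Hence the only anchors within a given distance of a remote $i$-anchor $a$ are points $as_i^j$ of the same run with $j$ bounded. Thus the rays diverge.

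No view of $\eta$ lies in $O$, since $\eta$ is not periodic. So as $r_0$ grows the sets of anchors decrease, and their intersection is empty. This gives the last assertion.
\end{proof}

A set is \textbf{$r$-connected} if any two of its points are joined in it by a chain with steps of length at most $r$. The $r$-components of a set are defined accordingly.

\begin{proposition}\label{p:corner}
Let $\xi$ be a line or a corner. Let $u_1,u_2$ be the directions of its rays, let $E_1,E_2$ be their opposites, and let $E_i'\ni1$ be a partner of $E_i$.
\begin{enumerate}[(i)]
\item The star $E_i'$ has exactly one ray; denote its line by $\ell_i$ and its direction by $t_i^{-1}$. If $\xi$ is a line, the rays of $E_1'$ and $E_2'$ are opposite, up to translation and finite sets.
\item There are $a_1,a_2\in H$ and, for large $\n$, partners $F_\n$ of $\xi_\n$ with the following properties, where
\[
v_i=a_it_ia_i^{-1},\qquad P_i=v_i^{n_i}a_i.
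\]
The sets $\{v_1^j\}_{j\geq0}$ and $\{v_2^j\}_{j\geq0}$ diverge, $F_\n$ lies within a distance independent of $\n$ from $\bigcup_i\{v_i^j:0\leq j\leq n_i\}$, and $P_i^{-1}F_\n\to E_i'$.
\item If $\xi$ is a corner, then it has a partner $\xi'$ which is a corner. The $i$th ray of $\xi'$ has line $a_i\ell_i$ and direction $v_i$.
\item For every large $r$ and all large $\n$, the set $F_\n$ is $r$-connected, and $P_i$ is its only point with $r$-pattern $E_i'\cap B_r$. Moreover, a finite admissible set in which each $r$-pattern occurs as often as in $F_\n$ is a translate of $F_\n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the \emph{pieces} we mean $E_1'$, $E_2'$ and, if $\xi$ is a corner, a partner $\xi'\ni1$. The sets $E_1,E_2,\xi$ are not translates of each other, so neither are the pieces. Their stabilizers are trivial. Hence all points of all pieces have different views. Choose $r_0$ as in Lemma~\ref{l:star} for every piece, with $1$ singular. Let $\eta_\n$ be a partner of $\xi_\n$.

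We first show that, for large $\n$,
\begin{equation}\label{e:count}
n_\Sigma(\eta_\n)=\sum_{Y\text{ a piece}}n_\Sigma(Y).
\end{equation}
Fix a large $g$ and put $E_i^+=\lambda_i[g+1,\infty)$. All the ranks below are finite by \eqref{e:lsc} and \eqref{e:affine}, and $N_\Sigma(\lambda_i)=0$. By Proposition~\ref{p:rank}(i), deleting $\lambda_i[1,g]$ from $\lambda_i$ increases $N_\Sigma$ by $N_\Sigma(E_i)+N_\Sigma(E_i^+)$. By Proposition~\ref{p:rank}(iii), deleting $\lambda_i[n_i+1,n_i+g]$ from $\xi$ has the same effect. After both deletions there remain $\xi_\n$ and translates of $E_1^+$ and $E_2^+$, far from each other. Therefore
\[
N_\Sigma(\xi_\n)+\sum_iN_\Sigma(E_i^+)=N_\Sigma(\xi)+\sum_i\bigl(N_\Sigma(E_i)+N_\Sigma(E_i^+)\bigr),
\]
which is \eqref{e:count}.

Take $r_1\geq2r_0$ such that the singular points of the pieces have pairwise different $r_1$-patterns. Take $r$ such that $B_r$ contains the $r_1$-neighborhoods of all singular points and all finite runs of the pieces. Let $F$ be a finite admissible set with the same $r$-pattern counts as $\eta_\n$.

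Since $\xi_\n\to\xi$ and $u_i^{-n_i}\xi_\n\to E_i$, Lemma~\ref{l:limit}(i) shows that for each piece $Y$ the pattern $Y\cap B_r$ occurs in $F$, at a point $g_Y$. Multiplication by $g_Y$ takes the singular points of $Y$ to singular points of $F$ with the same $r_1$-patterns. The points so obtained are distinct, and by \eqref{e:count} they are all the singular points of $F$. In particular, $g_Y$ is unique. Both endpoints of a run of $F$ are singular. So either the run is a copy of a finite run of a piece, or each of its endpoints is the copy of the endpoint of an infinite run of a piece. Call a run of the second kind a \emph{link}. The links pair off the rays of the pieces, and paired rays are opposite up to translation and finite sets.

Now take $F=\eta_\n$. By Lemma~\ref{l:limit}(i) and the uniqueness of $g_Y$, we have $g_Y^{-1}\eta_\n\to Y$. Hence the lengths of the links tend to infinity. A link cannot join a piece $Y$ to itself, because both its endpoints would lie in $g_YB_r$. Two links cannot join the same pieces $Y$ and $Z$: their endpoints in $g_ZB_r$ would give arbitrarily remote points, on two different rays of $Y$, at distance at most $2r$.

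If $\xi$ is a line there are only two pieces, so each has exactly one ray. Since every ray belongs to a line, this proves (i). If $\xi$ is a corner, the rays of $E_1'$ and $E_2'$ have different types and cannot be paired. So each is paired with a ray of $\xi'$, and $\xi'$ has no other rays. Thus $\xi'$ is a corner.

Return to a general $F$. We now know that there is one link for each type. Its length is determined by the number of anchors of that type, and these lengths determine $F$ up to translation. By \eqref{e:affine} the lengths are $n_i+{\rm const}$ for a corner, and $n_1+n_2+{\rm const}$ for a line.

For a corner, let $F_\n$ be the translate of $\eta_\n$ with $g_{\xi'}=1$. The $i$th link follows the $i$th ray of $\xi'$, whose direction we call $v_i$, and hence $g_{E_i'}=v_i^{n_i}a_i$ for a constant $a_i$. For a line, place the link at $\{v_1^j:-n_2\leq j\leq n_1+{\rm const}\}$, where $v_1=s_1^{\pm1}$ points towards $E_1'$, and put $v_2=v_1^{-1}$. The same formula for $g_{E_i'}$ holds. In both cases $a_i\ell_i$ is the line along the link, and $v_i=a_it_ia_i^{-1}$. Assertions (ii)--(iv) follow from this description, after enlarging $r$.
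\end{proof}

\section{Periodic backgrounds}\label{s:backgrounds}

A set is \textbf{syndetic} if it meets all balls of some fixed radius. A \textbf{background} is a syndetic periodic set. Its stabilizer has finite index, so it has finitely many translates.

Let $x$ be a background in a finitely generated group. Choose $d$ such that the translates of $x$ and the empty set have pairwise different intersections with $B_d$. A point of an admissible set is \textbf{defective} (with respect to $x$) if its $(2d+2)$-pattern does not occur in $x$.

\begin{lemma}\label{l:propagate}
Let $S$ be a connected subset of the Cayley graph, with no defective point of $\xi$ within distance $d+1$. Then $\xi$ agrees on $SB_d$ with the empty set or with a unique translate of $x$. In particular, if the group has one end and $\xi$ is infinite with finitely many defective points, then $\xi$ differs by a finite set from a unique translate of $x$.
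\end{lemma}

\begin{proof}
For $c\in S$, either $\xi$ misses $cB_{d+1}$, or it has a non-defective point there and so agrees with a translate of $x$ on $cB_{d+1}$. The balls for adjacent $c$ share a ball of radius $d$, which determines the outcome.
\end{proof}

Let $M$ be a non-empty finite admissible set. An \textbf{$R$-dust of shape $M$} is a union of translates of $M$, called \textbf{grains}, at mutual distances greater than $R$. It lies \textbf{beside} a set $\xi$ if its distance from $\xi$ is also greater than $R$.

Let $M_0'$ be a partner of $\{1\}\subseteq G$. We say that a subgroup $K\leq G$ is \textbf{sparse} if $K\cap B_R=\{1\}$ for a sufficiently large $R$. Then $K$ is admissible. For any fixed clopen $U$ containing no view of $M_0'$, sparse subgroups satisfy $|U\cap O(K')|=\varphi_U(K)=\varphi_U(\{1\})=0$. Hence, for any given $r$,
\begin{equation}\label{e:sparse}
K'\text{ is an $r$-dust of shape }M_0'\text{ for all sparse }K.
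\end{equation}

\begin{proposition}\label{p:ends}
Suppose that $G$ is finitely generated, residually finite and has one end. Then $H$ is finitely generated and has one end, and $K'$ is a background for every sparse subgroup $K$ of finite index.
\end{proposition}

\begin{proof}
Fix an admissible two-point set $Q\ni1$ in $G$, with partner $Q'$, and let $W=\{\zeta\in\Omega:\zeta\supseteq Q\}$. Then $N_W(Q')=1$ and $N_W(M_0')=0$. Let $K$ have finite index and be so sparse that $K'$ is an $R(p_W)$-dust. Let $U\subseteq\Omega$ consist of the sets in which $1$ is defective with respect to $K$.

\emph{Claim: an infinite union $y$ of grains of $K'$ with $N_U(y)<\infty$ is syndetic.}

Otherwise choose $h_k\in H$ whose distances from $y$ tend to infinity. For large $k$ we have $N_W(z\cup h_kQ')=1$ for every union $z$ of grains of $y$. By Lemma~\ref{l:limit}(ii), $y\cup h_kQ'$ has a partner $\xi_k$, which is infinite. It has exactly $N_U(y)+N_U(Q')$ defective points, by Proposition~\ref{p:rank}(i). By Lemma~\ref{l:limit}(i), suitable translates of the $\xi_k$ tend to $Q$. So the $\xi_k$ miss balls whose radii tend to infinity.

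Take $w\neq1$ in $G$ and a path $\gamma$ from $1$ to $w$. The set $S=\langle w\rangle\gamma$ is infinite and connected. A ball of radius $d+1$ meets $gS$ for a bounded number of cosets $g\langle w\rangle$. A large ball meets arbitrarily many such cosets, because $\langle w\rangle$ has infinite index. So for large $k$ some $gS$ has no defective point of $\xi_k$ within distance $d+1$ and contains a point $c$ with $cB_d\cap\xi_k=\varnothing$. By Lemma~\ref{l:propagate}, $\xi_k$ misses $gSB_d$. The same lemma says that $\xi_k$ differs from a coset of $K$ by a finite set. This contradiction proves the claim.

Since $N_U(K')=0$, the claim shows that $K'$ is a background. Write $K'=LT$, with $L$ its stabilizer and $T$ a set of orbit representatives. For a large enough finitely generated $L_0\leq L$, the views of $L_0T$ at the points of $T$ are distinct, and $\varphi_U$ takes the same values on them as on those of $K'$. Thus $\tau_{L_0T}(\varphi_U)=0$. By \eqref{e:periodic}, the periodic subset of $G$ corresponding to $L_0T$ has no defective points, so it is a coset of $K$. Hence $L_0T$ is a translate of $K'$. Then $L_0$ has finite index, and $H$ is finitely generated.

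The group $H$ is infinite. Suppose it has more than one end. Then it has an infinite subset $Z$ which diverges from its infinite complement. The union $y$ of the grains of $K'$ meeting $Z$ is infinite and not syndetic. After deleting finitely many points, $y$ and $K'\setminus y$ are at distance greater than $R(p_U)$. So $N_U(y)<\infty$ by Proposition~\ref{p:rank}(i) and (iii), contrary to the claim.
\end{proof}

\textbf{For the rest of this section} we only assume that both groups are finitely generated with one end, so that their roles can be exchanged. Fix finite partners $M\subseteq G$ and $M'\subseteq H$. Dusts will have these shapes.

For each ray $E\subseteq G$ fix a partner $E'\ni1$, and let $t^{-1}$ be the direction of its ray. Fix also a clopen neighborhood $U_E$ of $E'$ containing no other view of $E'$ and no view of $M'$. Let $x\subseteq G$ be a background such that $x'$ is a background, and let $d$ be the constant attached to $x'$. If $x$ is an $R$-dust beside $E$ with $R$ large, then $N_{U_E}(E\cup x)=1$ by Proposition~\ref{p:rank}(i). The support of $\Phi\pi_{E\cup x}$ then meets $U_E$ in exactly one point $\zeta_E(x)$.

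\begin{definition}
If some translate of $x'$ agrees with $\zeta_E(x)$ on $t^jB_d$ for all large $j$, then it is unique, and we denote it by $\Psi_E(x)$.
\end{definition}

Thus $\Psi_E(x)$ is the background seen when the ray of $E'$ is continued beyond its tip.

\begin{proposition}\label{p:phase}
Let $\xi$ be a line or a corner, with the notation of Proposition~\ref{p:corner}. There is $R$ with the following property. If $x$ and $x'$ are backgrounds and $x$ is an $R$-dust beside $\xi$, then
\[
v_i^{m}a_i\,\Psi_{E_i}(u_i^{-m}x)
\]
is defined for $i=1,2$ and all $m\in\Z$, and depends on neither $i$ nor $m$.
\end{proposition}

\begin{proof}
Choose $r_*$ such that $\xi_\n$ is $r_*$-connected for all large $\n$. Let $W\subseteq\Omega$ be the clopen set where the $r_*$-component of $1$ has more than $|M|$ points. Then $N_W(M')=0$. Choose $r$ as in Proposition~\ref{p:corner}(iv), larger than $R(p_W)$ and than the diameter of $M'$, and such that the $r$-cylinder $V_i$ of $E_i'$ is contained in $U_{E_i}$. Put $r'=r(|M'|+1)$. Let $R$ exceed the finite type constant of $\sigma$ and the numbers $R(p_U)$, where $U$ is an $r'$-cylinder or one of the $U_{E_i}$. Fix $x$ as in the statement, and let $\n$ be large.

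\emph{Step 1. The set $\xi_\n\cup x$ has a partner $\eta_\n$ which is the union of $F_\n$ and an $r$-dust beside $F_\n$.}

Let $U$ be an $r'$-cylinder containing no view of $M'$. Then $N_U(\xi_\n\cup z)=n_U(F_\n)$ for every union $z$ of grains of $x$. Every view of $F_\n$ lies in such a cylinder, because $F_\n$ is large and $r$-connected. So a partner exists by Lemma~\ref{l:limit}(ii). If a point of the partner has an $r'$-pattern occurring in $M'$, its $r$-component is a translate of $M'$. The other points have the $r'$-patterns of $F_\n$, with the same multiplicities, and their $r$-components have more than $|M'|$ elements. These points therefore form a union of $r$-components with the same $r$-pattern counts as $F_\n$. Now apply Proposition~\ref{p:corner}(iv) and translate.

\emph{Step 2. The points of $\eta_\n$ which are defective with respect to $x'$ lie within a distance independent of $\n$ from $F_\n$.}

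Otherwise, views at defective points accumulate at an $r$-dust $\zeta$ in which $1$ is defective. By Proposition~\ref{p:rank}(i), $N_W(\zeta)=0$. So no element of the support of $\Phi^{-1}\pi_\zeta$ has a view in $W$. On the other hand, \eqref{e:lsc} gives $\Phi^{-1}\pi_\zeta\prec\bigoplus_\n\pi_{\xi_\n\cup x}$, so this support consists of limits of views of the sets $\xi_\n\cup x$. A limit of views at points within a bounded distance from $\xi_\n$ has a view in $W$. All other limits are views of $x$. Hence the support lies in $O(x)$, and Proposition~\ref{p:periodic} gives $\zeta\in O(x')$, a contradiction.

Since $H$ has one end, $\eta_\n$ differs by a finite set from a unique translate $y_\n$ of $x'$.

\emph{Step 3. Reading $y_\n$ at the two tips.}

Take $N>0$ such that $u_1^N,u_2^N$ fix all translates of $x$, and $v_1^N,v_2^N$ fix all translates of $x'$. By periodicity, $x$ lies beside the entire lines of the two rays of $\xi$. Given $m_1,m_2\in\Z$, let $n_1,n_2$ tend to infinity with $n_i\equiv m_i\pmod N$, along a sequence on which $y_\n=y$ is constant. Put $x_i=u_i^{-m_i}x$. Then
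\[
u_i^{-n_i}(\xi_\n\cup x)\to E_i\cup x_i .
\]
We have $N_{V_i}(E_i\cup x_i)=N_{U_{E_i}}(E_i\cup x_i)=1$, so $\zeta_{E_i}(x_i)\in V_i$. The only point of $\eta_\n$ with view in $V_i$ is $P_i$. Thus Lemma~\ref{l:limit}(i) yields
\begin{equation}\label{e:tip}
P_i^{-1}\eta_\n\to\zeta_{E_i}(x_i).
\end{equation}

By Proposition~\ref{p:corner}(ii), the distance from $P_it_i^j=v_i^{n_i+j}a_i$ to $F_\n$ tends to infinity with $j$, uniformly in $\n$. Join these points consecutively by geodesics for $j\geq j_0$. By Step 2 we can choose $j_0$, independently of $\n$, so that Lemma~\ref{l:propagate} applies to the resulting infinite connected set. It follows that $\eta_\n$ agrees with $y$ on $P_it_i^jB_d$ for all $j\geq j_0$. The set $P_i^{-1}y=(v_i^{m_i}a_i)^{-1}y$ does not vary along our sequence. Passing to the limit in \eqref{e:tip}, we get $\Psi_{E_i}(x_i)=(v_i^{m_i}a_i)^{-1}y$. Therefore
\[
v_1^{m_1}a_1\Psi_{E_1}(u_1^{-m_1}x)=y=v_2^{m_2}a_2\Psi_{E_2}(u_2^{-m_2}x).
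\]
Since $m_1$ and $m_2$ were arbitrary, the proof is complete.
\end{proof}

\section{The isomorphism problem}\label{s:iso}

We keep the setting of Section~\ref{s:morita} and assume that $G$ is finitely generated, residually finite and has one end. By Proposition~\ref{p:ends} we may use Proposition~\ref{p:phase} for both $\Phi$ and $\Phi^{-1}$. We do so with the shapes $\{1\}$ and $M_0'$.

Let $x$ range over the cosets of the normal subgroups of finite index in $G$. We say that a property holds for \textbf{almost all} $x$ if there are $R$ and a finite union $Z$ of lines such that it holds whenever $x$ is an $R$-dust beside $Z$. This notion is stable under finite conjunctions and under replacing $x$ by $gx$, for a fixed $g\in G$.

\begin{lemma}\label{l:exist}
A property which holds for almost all $x$ holds for some $x$.
\end{lemma}

\begin{proof}
For $u\in G$ the indices $[G:\langle u\rangle K]$ are unbounded, as $K$ runs over the normal subgroups of finite index. Indeed, otherwise $G_0=\langle u\rangle K$ would be the same for all small enough $K$. All finite quotients of $G_0$ would then be cyclic. Being residually finite, $G_0$ would be abelian, and being finitely generated and torsion-free, it would be cyclic. This is impossible, since $G$ has one end.

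The proportion of the cosets of $K$ which come within distance $R$ of a line $\langle u\rangle T$ is at most $|TB_R|/[G:\langle u\rangle K]$. So for small enough $K$ we have $K\cap B_R=\{1\}$, and some coset lies beside the finitely many given lines.
\end{proof}

\begin{lemma}\label{l:free}
Let $1\neq h\in H$. For almost all $x$, the element $h$ fixes no translate of $x'$.
\end{lemma}

\begin{proof}
Replacing $h$ by a power, we may assume that $\langle h\rangle$ is admissible. Apply Proposition~\ref{p:phase} to $\Phi^{-1}$ and the line $\langle h\rangle$. It provides $R$, a ray $E\subseteq H$ and elements $u\neq1$ and $a$ of $G$. Let $x$ be a coset of a sparse normal subgroup $K$ with $u\notin K$, and suppose that $hy=y$ for a translate $y$ of $K'$.

If a grain of $y$ comes within distance $R$ of $\langle h\rangle$, then some grain meets $B_R$. For sparse $K$, \eqref{e:sparse} forces $h$ to fix this grain, which is impossible in a torsion-free group. So $y$ is an $R$-dust beside $\langle h\rangle$, and
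\[
a\Psi_E(y)=ua\Psi_E(h^{-1}y)=ua\Psi_E(y).
\]
Thus $u$ fixes a coset of the normal subgroup $K$, a contradiction.
\end{proof}

\begin{theorem}\label{t:main}
Let $G$ be a finitely generated, torsion-free, residually finite group with one end, let $H$ be a group, and let $\sigma$ and $\sigma'$ be factor sets of finite type of $G$ and $H$. Consider either the pair $\Cf(G,\sigma)$, $\Cf(H,\sigma')$ or the pair $\Cr(G,\sigma)$, $\Cr(H,\sigma')$. Then $G\cong H$ in each of the following cases:
\begin{enumerate}[(i)]
\item the two algebras are Morita equivalent and $H$ is torsion-free;
\item the two algebras are isomorphic and $\sigma'$ is a global $2$-cocycle.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:full} and Corollary~\ref{c:torsion}, it suffices to treat case (i) for the reduced algebras.

Fix $w\neq1$ with $\langle w\rangle$ admissible, and let $E=\{w^j:j\leq0\}$. Let $\ell$ be the line and $t^{-1}$ the direction of the ray of $E'$. By Proposition~\ref{p:phase} for the line $\langle w\rangle$, the set $\psi(x)=\Psi_E(x)$ is defined for almost all $x$, and $\psi(wx)=t\psi(x)$. Consider
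\[
\Gamma=\{(u,v)\in G\times H:\ \psi(ux)=v\psi(x)\text{ for almost all }x\}.
\]
This is a subgroup of $G\times H$ containing $(w,t)$. By Lemmas~\ref{l:exist} and~\ref{l:free}, it contains no pair $(1,h)$ with $h\neq1$. So $\Gamma$ is the graph of a homomorphism $\theta$ from a subgroup of $G$ to $H$.

Let $\xi$ be any corner whose first ray is $\{w^j:j\geq0\}$. Translating the sets $F_\n$ and $\xi'$ of Proposition~\ref{p:corner}, we arrange that $a_1=1$. The first ray of $\xi'$ then has line $\ell$. Apply Proposition~\ref{p:phase} to $x$ and to $u_2x$. For almost all $x$ we obtain
\[
\psi(x)=a_2\Psi_{E_2}(x),\qquad \psi(u_2x)=v_2a_2\Psi_{E_2}(x).
\]
Hence
\begin{equation}\label{e:graph}
(u_2,v_2)\in\Gamma,\qquad v_2\neq1.
\end{equation}

Let $1\neq u\in G$. For all large $k$, the subgroup $\langle u^k\rangle$ is a line whose type differs from that of $\langle w\rangle$. By \eqref{e:diverge}, one of its rays diverges from $\{w^j:j\geq0\}$. After deleting finitely many points the two rays are far apart, so their union is admissible and is a corner. By \eqref{e:graph}, $\theta(u^k)$ is defined and non-trivial. Using two consecutive values of $k$, we see that $\theta(u)$ is defined and non-trivial. So $\theta$ is an injective homomorphism $G\to H$.

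Let $1\neq v\in H$. In the same way, for all large $k$ there is a corner $\eta\subseteq H$ whose first ray has line $\ell$ and direction $t$, and whose second ray has direction $v^{\pm k}$. By Proposition~\ref{p:corner}(iii) for $\Phi^{-1}$, its partner $\xi$ is a corner. After a translation, the first ray of $\xi$ has line $\langle w\rangle$. If its direction were $w^{-1}$, then Proposition~\ref{p:corner}(i) and (iii) would make the first ray of $\eta$ a translate of its own opposite, up to a finite set. So the direction is $w$, and \eqref{e:graph} applies to $\xi$.

The normalized partner of $\xi$ is $\xi'=h\eta$ for some $h\in H$. Comparing the first rays gives $h\ell=\ell$, so $h\in\langle t\rangle\subseteq\theta(G)$. Comparing the second rays gives $hv^{\pm k}h^{-1}=v_2\in\theta(G)$. Thus $v^k\in\theta(G)$ for all large $k$, and $v\in\theta(G)$. Hence $\theta$ is an isomorphism.
\end{proof}

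Taking both factor sets trivial, we obtain the answer for Exel's algebra.

\begin{corollary}
Let $G$ be a finitely generated, torsion-free, residually finite group with one end, and let $H$ be any group. If $\Cf(G)\cong\Cf(H)$ or $\Cr(G)\cong\Cr(H)$, then $G\cong H$.
\end{corollary}

\begin{remark}
Some restriction on the factor sets is necessary. If $G\leq H$ and $\sigma'$ is the characteristic function of $G\times G$, then $\Cpar^{\sigma'}H\cong\Cpar G$. We do not know whether residual finiteness can be dropped, or whether the theorem extends to free products. We also make no claim about recovering the class of $\sigma$.
\end{remark}

\section{Lamplighter groups}\label{s:lamp}

The Fourier transform on the lamps identifies $C^*_r(\Z_2\wr G)$ with the reduced crossed product $C(2^G)\rtimes_rG$ of the full shift. For each of the two fixed points $x\in\{\varnothing,G\}$, evaluation at $x$ splits equivariantly. So the kernel of the induced map $q_x$ onto $C^*_r(G)$ is
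\[
I^G_x=C_0(2^G\setminus\{x\})\rtimes_rG.
\]
Complementation exchanges these two ideals. The compact open set $\{\xi:1\in\xi\}$ meets every orbit in $2^G\setminus\{\varnothing\}$. Hence it defines a full corner of $I_\varnothing^G$, and this corner is $\Cr(G)$.

\begin{theorem}\label{t:lamp}
Let $G$ be a finitely generated, residually finite group with one end, and let $H$ be a group. Suppose that $C^*_r(G)$ and $C^*_r(H)$ have no projections other than $0$ and $1$. If $C^*_r(\Z_2\wr G)\cong C^*_r(\Z_2\wr H)$, then $G\cong H$.
\end{theorem}

\begin{proof}
The hypothesis on projections implies that both groups are torsion-free. Identify the two algebras. The map $q_\varnothing$ onto $C^*_r(G)$ sends each projection of $C(2^H)$ to $0$ or $1$. So it restricts to the evaluation at a point $y\in2^H$, which must be fixed by $H$. Thus $I^H_y\subseteq I^G_\varnothing$. By symmetry, $I^G_x\subseteq I^H_y$ for a fixed point $x\in2^G$. Then $x=\varnothing$ and $I^G_\varnothing=I^H_y$. Consequently $\Cr(G)$ and $\Cr(H)$ are Morita equivalent, and Theorem~\ref{t:main} applies.
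\end{proof}

\begin{corollary}
Let $G$ be a non-cyclic, finitely generated, torsion-free, residually finite amenable group, for instance a non-cyclic torsion-free polycyclic group. If $H$ is torsion-free and $C^*_r(\Z_2\wr G)\cong C^*_r(\Z_2\wr H)$, then $G\cong H$.
\end{corollary}

\begin{proof}
The group $G$ has one end by Stallings' theorem. The algebra is nuclear, so $H$ is amenable. It is a consequence of the Higson--Kasparov theorem \cite{HK} that the $C^*$-algebra of a torsion-free amenable group has no non-trivial projections. So Theorem~\ref{t:lamp} applies.
\end{proof}

In contrast, for all the groups $G$ in this corollary the von Neumann algebra of $\Z_2\wr G$ is the hyperfinite ${\rm II}_1$ factor.

\end{document}
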